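\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb S^1}
\newcommand{\E}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Coefficients of nonvanishing $H^p$ functions]{The Hummel--Scheinberg--Zalcman conjecture for the third coefficient of nonvanishing $H^p$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\ \
We study the inequality
\[
|a_n(f)|\le\Big(\frac2e\Big)^{1-\frac1p}\|f\|_{H^p},
\]
conjectured in 1977 by Hummel, Scheinberg and Zalcman for functions $f$ without zeros in the unit disk. For $1<p<\infty$ it was known for $n=1,2$. We prove it for $n=3$ and all $1<p<\infty$, and for each $n$ when $p$ is close to $1$. In both cases we find all extremal functions. For arbitrary $n$ and $p$ we obtain the inequality with $0.97$ in place of $2/e$. The proofs share features with the Hardy--Wronskian method of Dou, Hu and Peng. An extremal function is lifted to a normalized pair of polynomials, whose Wronskian is tied to the inner factor by an exact boundary identity. This is combined with a variation of the exponent $p$.

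\smallskip
\noindent\textbf{Keywords}\ \ Nonvanishing functions, Hardy space, Krzy\.z conjecture, inner--outer factorization, entropy.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).} 30H10, 30C50, 30C70, 30J15.

\section{Introduction}

Let
\[
f(z)=\sum_{k=0}^\infty a_kz^k,\qquad a_k=a_k(f),
\]
belong to the Hardy space $H^p$ of the unit disk $\D$, $1\le p\le\infty$. Then $|a_n|\le\|f\|_p$, with equality for $z^n$. It is a classical problem to decide how much this estimate improves when $f$ has no zeros in $\D$.

For $p=\infty$, Krzy\.z \cite{K1968} conjectured that
\begin{equation}\label{krzyz}
|a_n|\le\frac2e\,\|f\|_\infty,\qquad n\ge1 .
\end{equation}
Hummel, Scheinberg and Zalcman \cite{HSZ1977} proved \eqref{krzyz} for $n=3$. The cases $n=4,5,6,7$ are treated in \cite{T1983,S2003,W2026,X2026}, and Horowitz \cite{H1978} found a constant smaller than $1$ that works for all $n$. For the structure of the extremal functions, see \cite{MSUV2015,M2026a,M2026b,ILV2026}. Agler and McCarthy \cite{AM2021} reduced \eqref{krzyz} to two statements. One is an entropy inequality for polynomials with all zeros on the circle, since proved by Lei and Zhang \cite{LZ2026}. The other is a full degree condition for extremal functions. A proof of \eqref{krzyz} for all $n$ has very recently been given in the preprint \cite{Q2026}.

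Much less is known for finite $p$. Hummel, Scheinberg and Zalcman \cite{HSZ1977} conjectured that every zero-free $f\in H^p$, $1<p<\infty$, satisfies
\begin{equation}\label{HSZ}
|a_n|\le\Big(\frac2e\Big)^{1-\frac1p}\|f\|_p,\qquad n\ge1 .
\end{equation}
Equality holds for
\begin{equation}\label{model}
f_{n,p}(z)=\Big(\frac{(1+z^n)^2}{2}\Big)^{\frac1p}\exp\Big(\Big(1-\frac1p\Big)\frac{z^n-1}{z^n+1}\Big).
\end{equation}
Brown \cite{B1985} proved \eqref{HSZ} for $n=1$, and Suffridge \cite{S1990} proved it for $n=2$. An approach to these problems through hyperbolic metrics was proposed by Krushkal \cite{Kr2009}, but the later literature has continued to treat them as open.

The constant in \eqref{HSZ} is the geometric mean of the constants $1$ and $2/e$ at $p=1$ and $p=\infty$. However, the zero-free functions do not form a linear space, and \eqref{HSZ} does not follow from \eqref{krzyz} by the Riesz--Thorin theorem.

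Throughout, $m$ is normalized arc length on $\T=\partial\D$, integrals without limits are taken over $\T$, and $D=z\frac{d}{dz}$. We call $f$ \emph{standard} if $f(z)=Cf_{n,p}(\omega z)$ with $C\ne0$ and $|\omega|=1$.

Our first result settles the first open case of the conjecture.

\begin{theorem}\label{thm-three}
Let $1<p<\infty$ and let $f\in H^p$ have no zeros in $\D$. Then
\[
|a_3|\le\Big(\frac2e\Big)^{1-\frac1p}\|f\|_p .
\]
Equality holds if and only if $f$ is standard.
\end{theorem}

The method resembles the Hardy--Wronskian method, which Dou, Hu and Peng \cite{DHP2026} introduced for the Liouville equation with a Robin boundary condition. They lift a solution to a normalized holomorphic pair and split the lift into an outer and an inner factor. The boundary condition then becomes a set of exact coefficient identities, and rigidity follows from the spectral majorization property of inner multipliers.

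Here the boundary condition is replaced by the Euler--Lagrange equation of the extremal problem. We lift an extremal function to a pair of polynomials $(P,P^*)$, and we relate the Wronskian of this pair to the singular inner factor (Proposition \ref{prop-hardy}). If the Wronskian vanishes identically, spectral majorization gives the sharp constant through the inequality of Lei and Zhang. This part follows the scheme of Agler and McCarthy for $p=\infty$.

The difficulty is that the Euler--Lagrange equation also has solutions with a nonzero Wronskian. To deal with them we vary the exponent as well as the function. At the least favorable exponent, this fixes the entropy of $|P|^2$ and the sign of a correction term. For $n=3$, these two facts are incompatible with the coefficient identities unless the Wronskian vanishes. The only case of \eqref{krzyz} that we use is $n=3$, from \cite{HSZ1977}.

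The second result concerns an arbitrary coefficient.

\begin{theorem}\label{thm-near-one}
For every $n\ge1$ there is $p_n>1$ with the following property. If $1<p<p_n$, then \eqref{HSZ} holds for all zero-free $f\in H^p$, with equality if and only if $f$ is standard.
\end{theorem}

Finally, we have an estimate of the conjectured form with no restriction on $n$ or $p$.

\begin{theorem}\label{thm-uniform}
Let $1<p<\infty$ and let $f\in H^p$ have no zeros in $\D$. Then
\[
|a_n|\le(0.97)^{1-\frac1p}\,\|f\|_p\qquad\text{for all }n\ge1 .
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm-uniform} is an $H^p$ counterpart of the theorem of Horowitz. By \eqref{model}, the order $1-\frac1p$ of the gain as $p\to1$ is optimal. We do not prove the full conjecture: for $n\ge4$ we obtain the sharp constant only in the range of Theorem \ref{thm-near-one}, and our $p_n$ is not explicit.
\end{remark}

The paper is arranged as follows. Section 2 constructs the polynomial pair and derives the identities it satisfies for all $n$, and then proves Theorem \ref{thm-three}. Theorem \ref{thm-near-one} is proved in Section 3, and Theorem \ref{thm-uniform} in Section 4.

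\section{The sharp estimate for $n=3$}

In this section we prove Theorem \ref{thm-three}. The index $n\ge1$ is arbitrary in Subsections 2.1--2.3. We set
\[
\alpha=1-\frac1p,\qquad \kappa=2\alpha-1,\qquad E_0=1-\log2,
\]
and, for $0<\alpha\le1$,
\[
L_n(\alpha)=-\log\sup\big\{|a_n(f)|:\ f\text{ has no zeros in }\D,\ \|f\|_p\le1\big\}.
\]
The trivial estimate and the example \eqref{model} give
\begin{equation}\label{trivial}
0\le L_n(\alpha)\le E_0\alpha ,
\end{equation}
and \eqref{HSZ} states that $L_n(\alpha)=E_0\alpha$.

The entropy of a continuous probability density $T$ on $\T$ is $\E(T)=\int T\log T\,dm$. By Jensen's inequality, if $F$ is bounded and positive almost everywhere, then
\begin{equation}\label{gibbs}
\E(T)\ge\int T\log F\,dm-\log\int F\,dm ,
\end{equation}
with equality only if $F$ is a constant multiple of $T$.

\subsection{The normalized polynomial pair}

We call $f$ \emph{extremal} for $(n,\alpha)$ if $f$ has no zeros in $\D$, $\|f\|_p=1$, and $a_n(f)=e^{-L_n(\alpha)}$. This property is preserved by the rotations $f(z)\mapsto\bar\omega^nf(\omega z)$, $|\omega|=1$.

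\begin{lemma}\label{lem-exist}
Extremal functions exist, and $L_n$ is lower semicontinuous on $(0,1]$.
\end{lemma}

\begin{proof}
Let $\alpha_i\to\alpha$, and let $f_i$ be zero-free with $\|f_i\|_{1/(1-\alpha_i)}\le1$ and $a_n(f_i)\to a>0$. The $f_i$ are bounded in $H^1$, so a subsequence converges locally uniformly to a function $f$ with $a_n(f)=a$. By Hurwitz's theorem $f$ has no zeros. Passing to the limit in the integral means gives $\|f\|_q\le1$ for every $q<p$, and hence $\|f\|_p\le1$. Both assertions follow.
\end{proof}

For a polynomial $P$ of degree at most $n$, put $P^*(z)=z^n\overline{P(1/\bar z)}$. The form of the extremal functions given next is essentially known, see \cite{S1990} and, for $p=\infty$, \cite{HSZ1977,MSUV2015,AM2021}. We include the proof to fix the normalization.

\begin{proposition}\label{prop-pair}
Let $0<\alpha<1$, let $f$ be extremal for $(n,\alpha)$, and put $a=a_n(f)$. There is a polynomial $P$ of degree $n$, without zeros in $\D$ and with $\|P\|_2=1$, such that
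\begin{equation}\label{congruence}
f=aPP^*+O(z^{n+1})
\end{equation}
and
\begin{equation}\label{factorization}
f=P^{2/p}S,\qquad S(z)=e^{i\tau}\exp\Big(-\sum_{j=1}^Nt_j\frac{\zeta_j+z}{\zeta_j-z}\Big).
\end{equation}
Here $\tau\in\mathbb R$, $t_j\ge0$, and $\zeta_1,\dots,\zeta_N$ are the distinct zeros of $P$ on $\T$.
\end{proposition}

\begin{proof}
Define a real trigonometric polynomial $T=\sum_{|k|\le n}T_kz^k$ by
\[
T_{-k}=\overline{T_k}=\frac{a_{n-k}}{a},\qquad 0\le k\le n .
\]
For $h=\sum h_kz^k$ holomorphic near $0$, put
\begin{equation}\label{Lambda}
\Lambda(h)=\frac{a_n(fh)}{a}=\sum_{k=0}^nT_{-k}h_k .
\end{equation}
Thus $\Lambda(h)=\int Th\,dm$ when $h\in H^1$.

Let $h$ be a polynomial. The function $\log|a_n(fe^{\varepsilon h})|-\log\|fe^{\varepsilon h}\|_p$ of $\varepsilon\in\mathbb R$ is maximal at $\varepsilon=0$. Hence
\[
\int T\re h\,dm=\int|f|^p\re h\,dm ,
\]
and so $T=|f|^p$ almost everywhere. Since $T_{-n}=f(0)/a\ne0$, the Fej\'er--Riesz theorem gives $T=|P|^2$ on $\T$, where $P$ has degree $n$ and no zeros in $\D$. We have $z^nT=PP^*$, and this gives \eqref{congruence}.

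By the canonical factorization \cite{D1970}, $f=P^{2/p}S$ with $S=e^{i\tau-\varphi}$ and $\varphi(z)=\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)$, where $\mu\ge0$ is singular. For $|\varepsilon|<1$ the function $fe^{\varepsilon\varphi}$ is zero-free and has norm $1$. Therefore
\begin{equation}\label{slack}
0=\re\Lambda(\varphi)=\int T\,d\mu .
\end{equation}
So $\mu$ is carried by the zeros of $T$.
\end{proof}

In what follows, $P$, $T$, $S$ and $\Lambda$ always refer to a given extremal function with $0<\alpha<1$. Off the circle, $T$ denotes the Laurent polynomial $z^{-n}PP^*$.

\subsection{The inner factor and the Hardy equation}

The quotient $B=P^*/P$ is a finite Blaschke product. Its zeros $w_i$, listed with multiplicity, satisfy $0<|w_i|<1$, and the zeros of $P$ off the circle are the points $1/\bar w_i$. For $\zeta\in\T\setminus\{\zeta_1,\dots,\zeta_N\}$ we put
\begin{equation}\label{bV}
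b=\frac{DB}{B}=\sum_i\frac{1-|w_i|^2}{|\zeta-w_i|^2}=n-2\re\frac{DP}{P},
\qquad
V=\frac{DS}{S}=\sum_{j=1}^N\frac{2t_j}{|\zeta-\zeta_j|^2}.
\end{equation}
The function $b$ represents the Wronskian of the pair, since
\[
P\,DP^*-P^*DP=z^n\,bT\quad\text{on }\T .
\]
Writing $P=\sum_{k=0}^nc_kz^k$, we also use the local Dirichlet integral
\[
\mathcal D(\zeta)=\sum_{l=1}^n\Big|\sum_{k=l}^nc_k\zeta^k\Big|^2=\sum_{k,l}\min(k,l)\,c_k\bar c_l\,\zeta^{k-l}.
\]

\begin{proposition}\label{prop-hardy}
On $\T$ we have the Hardy equation
\begin{equation}\label{hardy}
VT=bT+2\alpha\mathcal D .
\end{equation}
The zeros $\zeta_j$ are simple, $1\le N\le n$, and
\begin{equation}\label{masses}
t_j=\frac{\alpha\,\mathcal D(\zeta_j)}{|P'(\zeta_j)|^2}>0 .
\end{equation}
Moreover, the following moment identities hold for $1\le k\le n$:
\begin{equation}\label{moments}
2k\sum_{j=1}^Nt_j\bar\zeta_j^{\,k}=2\alpha\sum_{j=1}^N\bar\zeta_j^{\,k}+\sum_{i=1}^{n-N}\big(w_i^{-k}+\kappa\,\bar w_i^{\,k}\big).
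\end{equation}
\end{proposition}

\begin{proof}
Take logarithmic derivatives in \eqref{congruence} and \eqref{factorization}. Since $1-\frac2p=\kappa$, we obtain
\begin{equation}\label{logder}
\kappa\frac{DP}{P}+\frac{DP^*}{P^*}-\frac{DS}{S}=O(z^{n+1}).
\end{equation}
The rational function $DS/S$ has poles only at the $\zeta_j$, of order at most two. Hence the product of the left side of \eqref{logder} with $T=z^{-n}PP^*$ is a polynomial vanishing at the origin. On $\T$ this product equals
\[
2\alpha\,\overline P\,DP+(b-V)T .
\]
On the other hand,
\[
\overline P\,DP-\mathcal D=\sum_{k>l}(k-l)c_k\bar c_l\,\zeta^{k-l}.
\]
So the real function $2\alpha\mathcal D+(b-V)T$ has only positive frequencies. It must vanish, which proves \eqref{hardy}.

We have $\mathcal D\ge|c_n|^2>0$, so $V\not\equiv0$ and $N\ge1$. Letting $\zeta\to\zeta_j$ in \eqref{hardy} gives
\[
2t_j|P'(\zeta_j)|^2=2\alpha\mathcal D(\zeta_j)>0 .
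\]
This proves \eqref{masses} and the simplicity of $\zeta_j$. Finally, \eqref{moments} is the coefficient of $z^k$ in \eqref{logder}.
\end{proof}

We say that $f$ has \emph{full degree} if $N=n$, that is, if $b\equiv0$. Put
\[
H=1-\frac{2DP}{nP},\qquad \beta=\frac bn,\qquad U=\beta+\frac{2\mathcal D}{nT},\qquad v=\frac Vn .
\]
Since $P$ has degree $n$ and no zeros in $\D$, we have $\re H>0$ in $\D$. Also $H(0)=1$, and $\re H=\beta$ on $\T$.

\begin{lemma}\label{lem-pointwise}
We have $\int UT\,dm=1$. On $\T\setminus\{\zeta_1,\dots,\zeta_N\}$,
\begin{equation}\label{pointwise}
U\ge\frac{1+|H|^2}{2},\qquad 0\le\beta\le v\le U,\qquad v\ge\frac\alpha2 .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from
\[
\int bT\,dm=n-2\sum_kk|c_k|^2,\qquad \int\mathcal D\,dm=\sum_kk|c_k|^2 .
\]
The Cauchy--Schwarz inequality gives $|DP|^2\le n\mathcal D$. Hence
\[
U\ge\beta+\frac{|1-H|^2}{2}=\frac{1+|H|^2}{2}.
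\]
By \eqref{hardy}, $v=\alpha U+(1-\alpha)\beta$, and the remaining inequalities follow.
\end{proof}

The entropy of $T$ enters in two ways. It appears in the value of $L_n$, and it is the derivative of the norm with respect to the exponent.

\begin{proposition}\label{prop-entropy}
Let $f$ be extremal for $(n,\alpha)$, $0<\alpha<1$.

$(i)$ We have $L_n(\alpha)=\alpha\,\E(T)+K$, where
\begin{equation}\label{K}
K=-\sum_{i=1}^{n-N}\int_{|w_i|}^1\re T\Big(r\frac{w_i}{|w_i|}\Big)\frac{dr}{r}.
\end{equation}

$(ii)$ The function $L_f(s)=\log\|f\|_{1/(1-s)}-\log a_n(f)$ is smooth on $(0,1)$, and
\[
L_f\ge L_n,\qquad L_f(\alpha)=L_n(\alpha),\qquad L_f'(\alpha)=\E(T).
\]
\end{proposition}

\begin{proof}
By \eqref{congruence} and \eqref{factorization}, near the origin and up to an imaginary constant,
\[
\log S=\log a+2\alpha\log P+\log B+O(z^{n+1}).
\]
We apply $\re\Lambda$. By \eqref{slack}, $\re\Lambda(\log S)=0$. Since $\log P\in H^1$, we have $\re\Lambda(2\log P)=\E(T)$. Therefore
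\[
-\log a=\alpha\,\E(T)+\re\Lambda(\log B).
\]
For $w=\rho e^{i\psi}$ with $0<\rho<1$,
\[
\log\frac{w-z}{1-\bar wz}=\log w-\sum_{k\ge1}\frac{\rho^{-k}-\rho^k}{k}e^{-ik\psi}z^k .
\]
By \eqref{Lambda}, the value of $\re\Lambda$ on this function is
\[
-\int_\rho^1\Big(1+\sum_{k=1}^n\re\big(T_{-k}e^{-ik\psi}\big)(r^k+r^{-k})\Big)\frac{dr}r
=-\int_\rho^1\re T(re^{i\psi})\frac{dr}{r}.
\]
Summing over the zeros of $B$ proves $(i)$.

The first two relations in $(ii)$ hold by the definition of $L_n$. For the third, differentiate
\[
L_f(s)=(1-s)\log\int T^{\frac{1-\alpha}{1-s}}\,dm-\log a
\]
at $s=\alpha$.
\end{proof}

\subsection{Spectral majorization and the full degree case}

The following property of inner multipliers is classical \cite{R1962}. It is the scalar case of the majorization principle in \cite[Section 2.3]{DHP2026}.

\begin{lemma}\label{lem-major}
Let $I$ be inner, let $h\in H^2$, and let $\omega_0\ge\omega_1\ge\dots\ge\omega_l\ge0$. Then
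\[
\sum_{k=0}^l\omega_k|a_k(Ih)|^2\le\sum_{k=0}^l\omega_k|a_k(h)|^2 .
\]
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the orthogonal projection onto polynomials of degree at most $j$. Then $\|\Pi_j(Ih)\|_2=\|\Pi_j(I\Pi_jh)\|_2\le\|\Pi_jh\|_2$. Summation by parts finishes the proof.
\end{proof}

The next result is due to Lei and Zhang \cite{LZ2026}. We reproduce the argument for the reader's convenience and claim no novelty for it.

\begin{proposition}\label{prop-LZ}
Let $P=\sum c_kz^k$ have degree $n\ge1$, with all zeros on $\T$ and $\|P\|_2=1$. Then $\E(|P|^2)\ge E_0$. Equality holds if and only if $P=c_0(1+\omega z^n)$ with $|\omega|=1$.
\end{proposition}

\begin{proof}
Put $h=DP/n$, $g=P-h$ and $I=h/g=(1-H)/(1+H)$. Since $\re H=0$ on $\T$, the function $I$ is inner, and $I(0)=0$. Set
\[
M_k=\int|g|^2I^k\,dm .
\]
Then $M_1=\sum_j\frac{j(n-j)}{n^2}|c_j|^2\ge0$. Since $P=(1+I)g$, we also have $2M_0+2M_1=1$.

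For $k\ge2$ we have $M_k=\sum_{j=1}^{n-1}a_j(I^{k-1}h)\overline{a_j(g)}$. The Cauchy--Schwarz inequality and Lemma \ref{lem-major}, applied to $h/z$, give
\[
|M_k|^2\le\sum_{j=1}^{n-1}\frac{n-j}{j}|a_j(h)|^2\ \sum_{j=1}^{n-1}\frac{j}{n-j}|a_j(g)|^2=M_1^2 .
\]
On $\T$,
\[
|1+I|^2\log|1+I|^2=2+3\re I+\sum_{k\ge2}\frac{4(-1)^k}{k(k^2-1)}\re I^k,
\qquad \sum_{k\ge2}\frac4{k(k^2-1)}=1 .
\]
Consequently,
\[
\int|P|^2\log|1+I|^2\,dm\ge2M_0+2M_1=1 .
\]
As $\int|1+I|^2\,dm=2$, inequality \eqref{gibbs} yields $\E(|P|^2)\ge1-\log2$.

Equality in \eqref{gibbs} forces $|g|$ to be constant on $\T$. Since $g$ is a polynomial with $g(0)\ne0$, it is then constant, and $P=c_0+c_nz^n$. The converse is a direct computation.
\end{proof}

\begin{lemma}\label{lem-full}
If an extremal function has full degree, then $\E(T)\ge E_0$. If equality holds, then the function is standard and $L_n(\alpha)=E_0\alpha$.
\end{lemma}

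\begin{proof}
The inequality is Proposition \ref{prop-LZ}. In the case of equality we may rotate and assume that $P=(1+z^n)/\sqrt2$. Then $\zeta_j^n=-1$, and \eqref{masses} gives $t_j=\alpha/n$. Since
\[
\frac1n\sum_{j=1}^n\frac{\zeta_j+z}{\zeta_j-z}=\frac{1-z^n}{1+z^n},
\]
we obtain $f=f_{n,p}$.
\end{proof}

\subsection{Extremal functions that do not have full degree}

From now on in this section $n=3$. The moment identities have solutions with $N<3$, so they cannot by themselves force full degree. We show instead that $N=1$ makes the entropy too large, and that $N=2$ makes $K$ positive.

For $0<\rho<1$ and $k\ge1$, put
\begin{equation}\label{Rk}
R_k=\rho^{-k}+\kappa\rho^k=\alpha(\rho^{-k}+\rho^k)+(1-\alpha)(\rho^{-k}-\rho^k).
\end{equation}
Thus $R_k\ge\alpha(\rho^{-k}+\rho^k)>2\alpha$.

\begin{proposition}\label{prop-N1}
If $n=3$ and $N=1$, then $\E(T)>E_0$.
\end{proposition}

\begin{proof}
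After a rotation, $\zeta_1=1$ and
\[
P=c_0(1-z)(1-xz+yz^2),\qquad x=\bar w_1+\bar w_2,\quad y=\bar w_1\bar w_2 .
\]
Put $t=t_1$ and $\eta=|y|^2\in(0,1)$. The inequality $v(-1)\ge\alpha/2$ in \eqref{pointwise} gives $t\ge3\alpha$. The complex conjugates of \eqref{moments} for $k=1,2$ read
\begin{equation}\label{N1-moments}
2t-2\alpha=\frac xy+\kappa\bar x,\qquad
4t-2\alpha=\frac{x^2}{y^2}-\frac2y+\kappa(\bar x^2-2\bar y).
\end{equation}
Solving the first equation together with its conjugate, we find
\begin{equation}\label{N1-x}
x=\ell(y-\kappa\eta),\qquad \ell=\frac{2t-2\alpha}{1-\kappa^2\eta}>0 .
\end{equation}

We claim that $\re y>0$. Suppose that $\re y\le0$.

\textbf{Case 1.} $\im y\ne0$.
By \eqref{N1-x}, $x/y=\ell(1-\kappa\bar y)$ and $\bar x=\ell(\bar y-\kappa\eta)$. Taking imaginary parts in the second equation of \eqref{N1-moments} and dividing by $\im y$, we obtain
\begin{equation}\label{N1-im}
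-\kappa\,\ell^2\eta\,\big(1+\kappa\eta-(1+\kappa)\re y\big)=1+\kappa\eta .
\end{equation}
Also $x-\bar xy=\ell\big((1+\kappa\eta)y-(1+\kappa)\eta\big)$. Using $\re y\le0$, then \eqref{N1-im} and $|\kappa|<1$, we get
\begin{align*}
|x-\bar xy|^2&\ge\ell^2\eta\,(1+\kappa\eta)\big(1+\kappa\eta-(1+\kappa)\re y\big)\\
&\ge(1+\kappa\eta)^2\ge(1-\eta)^2 .
\end{align*}
On the other hand, $x-\bar xy=\bar w_1(1-|w_2|^2)+\bar w_2(1-|w_1|^2)$. Hence
\[
|x-\bar xy|\le(|w_1|+|w_2|)(1-|w_1w_2|)<1-\eta ,
\]
which is a contradiction.

\textbf{Case 2.} $y<0$.
Now $x$ is real by \eqref{N1-x}, so $w_1$ and $w_2$ are real and have opposite signs. Subtracting twice the first identity in \eqref{moments} from the second gives
\[
\sum_{i=1}^2(1-w_i)^2(w_i^{-2}+\kappa)=6\alpha .
\]
Both terms are positive. If $w_i=-\rho<0$, then by \eqref{Rk} the corresponding term is
\[
\frac{(1+\rho)^2}{\rho}R_1>8\alpha .
\]
This is again a contradiction, and the claim is proved.

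By the claim and \eqref{N1-x},
\[
\re(x+\bar xy)=\ell\big((1-\kappa\eta)\re y+(1-\kappa)\eta\big)>0 .
\]
From $\log(1-\cos\theta)=-\log2-2\sum_{k\ge1}k^{-1}\cos k\theta$, we see that the even function
\[
G(\theta)=(1-\cos\theta)\big(\log(1-\cos\theta)-E_0\big)
\]
has Fourier coefficients $\widehat G(0)=0$, $\widehat G(1)=-\frac14$ and $\widehat G(2)=\frac16$. Applying \eqref{gibbs} with $F=1-\cos\theta$, we conclude that
\begin{align*}
\E(T)-E_0&\ge2|c_0|^2\int G\,|1-xz+yz^2|^2\,dm\\
&=2|c_0|^2\Big(\frac12\re(x+\bar xy)+\frac13\re y\Big)>0 .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop-N2}
If $n=3$ and $N=2$, then $K>0$.
\end{proposition}

\begin{proof}
After a rotation, $\zeta_{1,2}=e^{\pm i\phi}$ with $0<\phi<\pi$. Write $w_1=\rho e^{i\psi}$, and put
\[
\gamma=\cos\phi,\quad c=\cos\psi,\quad s=\sin\psi,\quad \sigma_r=r+\frac1r,\quad \sigma=\sigma_\rho .
\]
Then
\[
T(z)=|c_0|^2\Big(z+\frac1z-2\gamma\Big)^2(1-\bar w_1z)\Big(1-\frac{w_1}z\Big),
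\]
and \eqref{K} becomes
\begin{equation}\label{N2-K}
K=|c_0|^2\rho\int_\rho^1(\sigma-\sigma_r)\Big[(\sigma_r^2-4)s^2-(\sigma_rc-2\gamma)^2\Big]\frac{dr}r .
\end{equation}
We divide the rest of the proof into four steps.

\textbf{Step 1. The moment identities.}
The numbers $X_k=2\sum_jt_j\bar\zeta_j^{\,k}$, $k\in\mathbb Z$, satisfy
\[
X_{-k}=\overline{X_k},\qquad X_{k+1}-2\gamma X_k+X_{k-1}=0 .
\]
By \eqref{moments} and \eqref{Rk},
\[
kX_k=4\alpha\cos k\phi+R_ke^{-ik\psi},\qquad k=1,2,3 .
\]
The number $X_0=2\gamma X_1-X_2$ is real, and $\re X_1=\gamma X_0$. These two facts give
\begin{gather}
s\,(2\gamma R_1-cR_2)=0,\label{N2-a}\\
(1-2\gamma^2)(2\alpha\gamma+cR_1)+\gamma R_2\Big(c^2-\frac12\Big)=0 .\label{N2-b}
\end{gather}
The remaining relation is
\begin{equation}\label{N2-c}
X_3-2\gamma X_2+X_1=0 .
\end{equation}
Expanding the definition of $R_k$, we also have
\begin{equation}\label{R-identities}
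R_1R_3+R_1^2=R_2^2+2\alpha R_2,\qquad \sigma R_1=R_2+2\alpha .
\end{equation}

\textbf{Step 2. The cases $s=0$ and $c=0$.}
Suppose that $s=0$. Rotating by $\pi$ if necessary, we may assume that $c=1$. Then three times \eqref{N2-c} reads
\[
4\alpha\gamma(3-2\gamma^2)+R_3-3\gamma R_2+3R_1=0 .
\]
Subtract twice \eqref{N2-b}, multiply by $R_1$, and use \eqref{R-identities}. The result is
\[
(R_2-2\gamma R_1)^2+2\alpha R_2+8\alpha\gamma R_1=0 .
\]
This is impossible for $\gamma\ge0$. It is also impossible for $\gamma<0$, because then
\[
(R_2-2\gamma R_1)^2\ge8|\gamma|R_1R_2>8\alpha|\gamma|R_1 .
\]
Hence $s\ne0$.

If $c=0$, then $\gamma=0$ by \eqref{N2-a}, and $K>0$ by \eqref{N2-K}. So we may assume that $sc\neq0$.

\textbf{Step 3. Location of $w_1$.}
By \eqref{N2-a}, $\gamma=gc$, where $g=R_2/(2R_1)>0$. Dividing \eqref{N2-b} by $c$, we obtain
\begin{equation}\label{N2-I}
(g^2-1)R_1=2\alpha g(1-2\gamma^2).
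\end{equation}
The imaginary part of \eqref{N2-c} gives
\[
R_3(4c^2-1)-12g^2c^2R_1+3R_1=0 .
\]
By \eqref{R-identities}, $R_3=(4g^2-1)R_1+4\alpha g$, and so
\[
(g^2-1)R_1s^2=\alpha g(4c^2-1).
\]
Comparison with \eqref{N2-I} yields
\begin{equation}\label{N2-s}
s^2=\frac{3}{6-4\gamma^2},\qquad\text{and hence}\qquad s^2>\frac12>c^2 .
\end{equation}

If $g\le1$, then $\gamma^2\le c^2<\frac12$, and \eqref{N2-I} gives $g>1$. Hence $g>1$. If $\gamma^2<\frac14$, then \eqref{N2-s} gives $c^2>\frac25$, which contradicts $c^2<\gamma^2$. Hence $\gamma^2\ge\frac14$.

By \eqref{R-identities} and \eqref{Rk},
\[
\sigma=2g+\frac{2\alpha}{R_1},\qquad \frac{\alpha}{R_1}\le\frac1\sigma<\frac12 .
\]
Now \eqref{N2-I} gives $g^2-1\le g/\sigma<\frac12$. Altogether,
\begin{equation}\label{N2-bounds}
2<2g<\min\{\sigma,\,2.45\},\qquad \sigma<3.45 .
\end{equation}

\textbf{Step 4. The sign of $K$.}
Put
\[
Q=\sigma-2,\qquad q=\sigma_r-2,\qquad d=2g-2 .
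\]
By \eqref{N2-bounds}, $d>0$ and $d^2<Q/2$. By \eqref{N2-s}, the bracket in \eqref{N2-K} is at least
\[
\frac12\big[q^2+4q-(q-d)^2\big]\ge\frac12\Big(4q-\frac Q2\Big).
\]

Write $\rho=e^{-u}$ and $r=e^{-u\xi}$ with $0\le\xi\le1$. Then $q=4\sinh^2(u\xi/2)$, and $u<1.15$ by \eqref{N2-bounds}. On $(0,0.575]$ the function $(\sinh t/t)^2$ increases and lies between $1$ and $9/8$. Hence
\[
\frac89\,\xi^2Q\le q\le\xi^2Q .
\]
It follows that
\begin{align*}
\int_0^1(Q-q)\Big(4q-\frac Q2\Big)d\xi
&\ge Q^2\int_0^1\Big[\frac{32}9\xi^2(1-\xi^2)-\frac12\Big(1-\frac89\xi^2\Big)\Big]d\xi\\
&=\Big(\frac{64}{135}-\frac{19}{54}\Big)Q^2>0 .
\end{align*}
By \eqref{N2-K}, $K>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-three}}

Consider the deficit
\[
\delta(\alpha)=E_0\alpha-L_3(\alpha),\qquad 0<\alpha\le1 .
\]
By Lemma \ref{lem-exist} and \eqref{trivial}, $\delta$ is upper semicontinuous and $0\le\delta(\alpha)\le E_0\alpha$. By \cite{HSZ1977}, every zero-free $f\in H^\infty$ satisfies $|a_3|\le\frac2e\|f\|_\infty$, so $\delta(1)=0$. Therefore $\delta$ attains its maximum at some point of $(0,1)$.

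Let $\alpha\in(0,1)$ be any maximum point, and let $f$ be any extremal function for $(3,\alpha)$. By Proposition \ref{prop-entropy}$(ii)$,
\[
E_0s-L_f(s)\le\delta(s)\le\delta(\alpha)=E_0\alpha-L_f(\alpha),\qquad 0<s<1 .
\]
Hence $L_f'(\alpha)=E_0$. Using both parts of Proposition \ref{prop-entropy}, we obtain
\[
\E(T)=E_0,\qquad K=-\delta(\alpha)\le0 .
\]
The first relation excludes $N=1$ by Proposition \ref{prop-N1}. The second excludes $N=2$ by Proposition \ref{prop-N2}. So $f$ has full degree. By Lemma \ref{lem-full}, $f$ is standard and $\delta(\alpha)=0$.

Thus $\delta\equiv0$, which is the inequality of the theorem. Every $\alpha\in(0,1)$ is now a maximum point of $\delta$, so the same argument shows that all extremal functions are standard. Conversely, $\|f_{3,p}\|_p=1$ and $a_3(f_{3,p})=(2/e)^\alpha$. \qed

\section{The sharp estimate for $p$ close to $1$}

In this section we prove Theorem \ref{thm-near-one}. We first show that a lower bound for the entropy can be integrated with respect to the exponent.

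\begin{lemma}\label{lem-envelope}
Let $n\ge1$, $0<\alpha_0\le1$ and $E>0$. Suppose that $\E(T)\ge E$ for every extremal function with $0<\alpha<\alpha_0$. Then $L_n(\alpha)\ge E\alpha$ for $0<\alpha<\alpha_0$.
\end{lemma}

\begin{proof}
Fix $0<E'<E$ and $0<\varepsilon<\alpha<\alpha_0$. By Lemma \ref{lem-exist}, the function $L_n(s)-E's$ attains its minimum over $[\varepsilon,\alpha]$ at some point $s_0$. Let $f$ be extremal for $(n,s_0)$. By Proposition \ref{prop-entropy}$(ii)$, $L_f'(s_0)>E'$. Hence, for $s$ slightly smaller than $s_0$,
\[
L_n(s)-E's\le L_f(s)-E's<L_n(s_0)-E's_0 .
\]
This forces $s_0=\varepsilon$. Since $L_n(\varepsilon)\ge0$, we get $L_n(\alpha)-E'\alpha\ge-E'\varepsilon$. Now let $\varepsilon\to0$ and $E'\to E$.
\end{proof}

\begin{proposition}\label{prop-small}
For every $n\ge1$ there is $\alpha_n\in(0,1)$ such that every extremal function with $0<\alpha<\alpha_n$ and $\E(T)\le E_0$ has full degree.
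\end{proposition}

\begin{proof}
Suppose not. Then there are $\alpha_i\to0$ and extremal functions $f_i$, not of full degree, whose polynomials $P_i$ satisfy $\E(|P_i|^2)\le E_0$. Passing to a subsequence, we may assume that $f_i\to f$ locally uniformly in $\D$ and that $P_i\to P$.

By \eqref{trivial}, $a_n(f)=1$, while $\|f\|_1\le1$. Hence $\bar z^nf\ge0$ almost everywhere on $\T$. By \eqref{congruence}, the real functions $\bar z^nf$ and $|P|^2$ have the same Fourier coefficients of nonpositive index. So $f=PP^*$. By Hurwitz's theorem $f$ has no zeros in $\D$. Therefore $P$ has degree $n$ and all its zeros lie on $\T$. Since $\E(|P|^2)\le E_0$, Proposition \ref{prop-LZ} gives $P=c_0(1+\omega z^n)$.

In particular, for large $i$ the zeros of $P_i$ are uniformly separated and close to $\T$, and $|P_i'|$ is bounded below at these zeros. By \eqref{masses}, all the masses $t_j$ of $f_i$ are $O(\alpha_i)$.

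Let $1/\bar w$ be a zero of $P_i$ off the circle, and put $\zeta=w/|w|$. This point stays at a fixed positive distance from the zeros of $P_i$ on $\T$. By \eqref{bV}, the functions $V$ and $b$ associated with $f_i$ satisfy
\[
V(\zeta)=O(\alpha_i),\qquad b(\zeta)\ge\frac{1+|w|}{1-|w|}\ge1 .
\]
For large $i$ this contradicts the inequality $V\ge b$ in \eqref{pointwise}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-near-one}.}
By Proposition \ref{prop-small} and Lemma \ref{lem-full}, every extremal function with $0<\alpha<\alpha_n$ satisfies $\E(T)\ge E_0$, with equality only if it is standard. Lemma \ref{lem-envelope} and \eqref{trivial} then give $L_n(\alpha)=E_0\alpha$ on $(0,\alpha_n)$.

If $f$ is extremal for such an $\alpha$, then $L_f(s)\ge E_0s$ near $s=\alpha$, with equality at $s=\alpha$. Hence $\E(T)=L_f'(\alpha)=E_0$, and $f$ is standard. The theorem follows with $p_n=1/(1-\alpha_n)$. \qed

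\section{A uniform estimate for all $n$ and $p$}

In this section we prove Theorem \ref{thm-uniform} by bounding the entropy of every extremal function from below. The inequality $v\ge\beta$ shows that the singular factor dominates the Wronskian. We combine it with an inequality for the distribution of $V$.

\subsection{The angular derivative of a singular inner function}

The curve and the map in the next proof are periodic versions of those used by Biane \cite{Bi1997} to study free convolution with a semicircular law.

\begin{lemma}\label{lem-biane}
Let $V(\zeta)=\sum_{j=1}^N2t_j|\zeta-\zeta_j|^{-2}$, where $t_j>0$ and $\zeta_j\in\T$. Then, for every $\lambda>0$,
\[
\int_{\{V\le\lambda\}}\Big(1+\frac V\lambda\Big)dm\le1 .
\]
\end{lemma}

\begin{proof}
Write $\zeta_j=e^{i\theta_j}$ and regard $V$ as a $2\pi$-periodic function on $\mathbb R$. For $\xi=x+iy$ with $y\ge0$, put
\[
G(\xi)=\sum_jt_j\cot\frac{\xi-\theta_j}{2},\qquad
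J(x,y)=\sum_j\sum_{l\in\mathbb Z}\frac{2t_j}{(x-\theta_j-2\pi l)^2+y^2}.
\]
The partial fraction expansion of the cotangent gives
\[
\im G=-yJ,\qquad |G'|\le J,\qquad -G'(x)=J(x,0)=V(x).
\]
For fixed $x$, the function $J(x,y)$ decreases strictly to $0$ as $y\to\infty$.

Set $y(x)=0$ if $V(x)\le\lambda$. Otherwise, let $y(x)>0$ be the solution of $J(x,y)=\lambda$. The function $y$ is continuous and periodic, and it is smooth on the set $\{V>\lambda\}$, which has finitely many components per period. Define
\[
\Psi(x)=x+iy(x)+\frac1\lambda G\big(x+iy(x)\big).
\]
Then $\Psi$ is real and continuous, and $\Psi(x+2\pi)=\Psi(x)+2\pi$.

In the interior of $\{V\le\lambda\}$ we have $\Psi'=1-V/\lambda$. On $\{V>\lambda\}$ we have $\Psi'=(1+iy')(1+G'/\lambda)$ and $|G'|\le\lambda$. Hence $|\Psi'-1-iy'|\le|1+iy'|$ there, which means that $0\le\Psi'\le2$. Integrating $\Psi'$ over a period, we obtain
\[
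1\le\int_{\{V\le\lambda\}}\Big(1-\frac V\lambda\Big)dm+2\,m\{V>\lambda\}.
\]
This is equivalent to the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm-uniform}}

Let $f$ be extremal for $(n,\alpha)$, $0<\alpha<1$. By Lemma \ref{lem-envelope}, it is enough to show that $\E(T)\ge-\log0.97$.

On $\T\setminus\{\zeta_1,\dots,\zeta_N\}$ define
\[
x=\frac{\sqrt{2U-1}}{3},\qquad u=\frac\beta3,\qquad X=\re\frac{3}{3+H}.
\]
By \eqref{pointwise}, $0\le u\le|H|/3\le x$. Therefore
\begin{equation}\label{X-lower}
X=\frac{1+u}{1+2u+|H|^2/9}\ge\frac{1+u}{1+2u+x^2}.
\end{equation}
We claim that
\begin{equation}\label{majorant}
e^{-x^2}\le X+0.1175\,\Big(1+\frac{3v}{10}\Big)\mathbf 1_{\{v\le10/3\}} .
\end{equation}

\textbf{Case 1.} $x\ge\frac34$.
The right side of \eqref{X-lower} is monotone in $u\in[0,x]$. Hence
\[
X\ge\min\Big\{\frac1{1+x^2},\ \frac1{1+x}\Big\}.
\]
We always have $e^{x^2}\ge1+x^2$. We also have $e^{x^2}\ge1+x$ for $x\ge\frac34$, because $e^{9/16}>1.755$ and $e^{x^2}-x$ increases there. Thus $e^{-x^2}\le X$.

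\textbf{Case 2.} $x<\frac34$.
Now $v\le U<\frac{97}{32}<\frac{10}3$. For fixed $u\ge0$, the function
\[
t\longmapsto e^{-t}-\frac{1+u}{1+2u+t}
\]
is nonincreasing on $[0,1]$, since its derivative is at most $-e^{-t}+(1+t)^{-2}\le0$. As $x^2\ge u^2$, \eqref{X-lower} gives
\[
e^{-x^2}-X\le\chi(u):=e^{-u^2}-\frac1{1+u}.
\]
On $[0,\frac34]$ we have $\chi''\le\frac14-2(\frac47)^3<0$. So $\chi$ lies below its tangent at $u=0.28$, where $\chi=0.14334\ldots$ and $\chi'=0.09257\ldots$. Consequently,
\[
\chi(u)\le0.1175+0.093\,u\le0.1175\,(1+0.9\,u).
\]
Since $0.9\,u=3\beta/10\le3v/10$, the claim follows.

The function $3/(3+H)$ is bounded and holomorphic in $\D$, and $H(0)=1$. Hence $\int X\,dm=\frac34$. Put
\[
F=\exp\Big(\frac29(1-U)\Big)=e^{1/9}e^{-x^2}.
\]
Integrating \eqref{majorant} and using Lemma \ref{lem-biane} with $\lambda=10n/3$, we obtain
\[
\int F\,dm\le e^{1/9}(0.75+0.1175)<0.97 .
\]
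By Lemma \ref{lem-pointwise}, $\int T\log F\,dm=0$. Inequality \eqref{gibbs} now gives $\E(T)>-\log0.97$, and the proof is complete. \qed

\end{document}
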